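\documentclass[12pt,leqno]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand\qed{\hfill $\square$}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{A short proof of finite time blow-up\\ for a one-dimensional quasilinear\\ parabolic-parabolic chemotaxis system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the blow-up criterion of Cie\'slak and Lauren\c cot for a one-dimensional quasilinear parabolic-parabolic chemotaxis system, with the original constants. A pointwise bound on the chemoattractant, read off from its cosine series, reduces the proof to differentiating one non-negative functional. Combined with an exponential weight, the same bound yields finite time blow-up for every mass and every relaxation time, without any Liapunov functional.
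\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{i}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper is concerned with the formation of singularities in the Keller-Segel system \cite{KS70} on an interval,
\begin{eqnarray}
\label{a1}
\partial_t u = \partial_x\left( a(u)\,\partial_x u - u\,\partial_x v \right) & \mbox{ in } & (0,\infty)\times (0,1)\,, \\
\label{a2}
\e\,\partial_t v = D\,\partial_x^2 v - \gamma\, v + u - M & \mbox{ in } & (0,\infty)\times (0,1)\,, \\
\label{a3}
a(u)\,\partial_x u = \partial_x v = 0 & \mbox{ on } & (0,\infty)\times\{0,1\}\,, \\
\label{a4}
(u,v)(0) = (u_0,v_0) & \mbox{ in } & (0,1)\,.
\end{eqnarray}
Here $u$ is the density of a population of cells, $v$ measures the concentration of a signal which they emit and which attracts them, and $\e$ is the relaxation time of this signal. When the diffusivity $a(u)$ decays fast enough at high densities, attraction may win and $u$ may become infinite in finite time.

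For $\e=0$, such a collapse can be detected by comparison arguments \cite{CW08,JL92} or by following a moment of $u$ \cite{BiN94,CL10b,Na95}. For $\e>0$, the derivative of a moment contains $\partial_t v$, which has no sign. In two or more dimensions, blowing-up solutions were constructed by matched asymptotics \cite{HV97}, and later by a method which starts from data with very negative energy \cite{CS12,Wi13}. In one dimension the energy is bounded from below, and the first blow-up result is due to Cie\'slak \& Lauren\c cot \cite{CL10}. It applies to large masses and small relaxation times. Integrable diffusivities were then considered in \cite{BCM12}. For arbitrary $\e$ and $M$, Cie\'slak \cite{Ci12} obtained unbounded solutions and left open whether their life span is finite. In the opposite direction, solutions are global when $a(u)=1/(1+u)$ \cite{CF18}; see \cite{CF26} for recent work on critical nonlinearities.

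Our purpose is to give a simpler proof of the theorem of \cite{CL10}. Throughout the paper,
\begin{equation}
\label{a5}
\e>0\,, \quad D>0\,, \quad \gamma\ge 0\,, \quad M>0\,, \quad a\in\mathcal{C}^2(\RR)\,, \quad a>0 \;\mbox{ on }\; [0,\infty)\,,
\end{equation}
and
\begin{equation}
\label{a6}
(u_0,v_0)\in W^{1,2}(0,1;\RR^2)\,, \quad u_0\ge 0\,, \quad \int_0^1 u_0\, dx = M\,, \quad \int_0^1 v_0\, dx = 0\,.
\end{equation}
The decay condition of \cite{CL10} is
\begin{equation}
\label{a7}
a(r) \le c_1\, (1+r)^{-p}\,, \quad r\ge 0\,, \qquad \mbox{ for some } c_1>0 \mbox{ and } p\in (1,2]\,.
\end{equation}
Concentration near $x=1$ is measured by the smallness of
$$
m_q(t) := \frac{1}{q}\int_0^1 U(t,x)^q\, dx\,, \quad\mbox{ where }\quad U(t,x):=\int_0^x u(t,y)\, dy\,,
$$
and the criterion involves the functions
\begin{eqnarray*}
F(z_1,z_2) & := & c_1\,(1+M) + \frac{M^2}{2D} + z_1 + M\, z_2 + \frac{D+\gamma}{2}\, z_2^2\,, \\
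\mathcal{P}_q(z_1,z_2,z_3) & := & \left( 1 + \frac{\gamma}{D} + \frac{\gamma}{M}\, z_2 + \frac{M^{q-2}}{4qD}\, z_3 \right) F(z_1,z_2) \\
& & +\ \frac{c_1 (q-1) q^{(q-2)/q} D}{(p-1) M^{p-1}}\, F(z_1,z_2)^{(q-2)/q} - \frac{M^q}{q(q+1)}\,.
\end{eqnarray*}

\begin{thm}[\cite{CL10}]\label{tha1}
Under the assumptions \eqref{a5}-\eqref{a7}, the problem \eqref{a1}-\eqref{a4} has exactly one maximal classical solution
$$
(u,v)\in \mathcal{C}([0,T_m)\times [0,1];\RR^2)\cap \mathcal{C}^{1,2}((0,T_m)\times [0,1];\RR^2)\,, \quad T_m\in (0,\infty]\,,
$$
and
\begin{equation}
\label{a8}
u(t)\ge 0\,, \quad \int_0^1 u(t,x)\, dx = M\,, \quad \int_0^1 v(t,x)\, dx = 0\,, \qquad t\in [0,T_m)\,.
\end{equation}
Let $q\in (2,2/(2-p)]$ be finite.
\begin{itemize}
\item[(i)] If $\mathcal{P}_q\left( m_q(0),\|v_0\|_{H^1},\e M \right)<0$, then $T_m<\infty$.
\item[(ii)] If $\mathcal{P}_q\left( m_q(0),0,0 \right)<0$, then there is $\vartheta>0$ such that the condition in (i) holds, and hence $T_m<\infty$, whenever $\e M\in(0,\vartheta)$ and $\|v_0\|_{H^1}<\vartheta$.
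\end{itemize}
\end{thm}

Since $q>2$, the number $\mathcal{P}_q(0,0,0)$ is negative for large $M$. For such $M$, the condition in (ii) is met by every $u_0$ supported in a short enough interval $[1-\delta,1]$, because then $m_q(0)\le \delta M^q/q$.

The proof in \cite{CL10} bounds the Liapunov functional of \cite{GZ98} from below with the Poincar\'e inequality, and derives a virial identity from the system solved by the primitives of $u$ and $v$. Its longest step is the estimate of the term containing $\gamma$. There, a subsolution for the primitive of $v$ is built from an auxiliary Dirichlet problem, whose gradient is controlled by a second comparison argument. We replace both the lower bound and this construction by one elementary inequality,
$$
v\le K:=\max v_0+\frac{M}{3D}\,.
$$
Once $-uv$ is changed into $(K-v)u$, every term of the Liapunov functional is non-negative. The term containing $\gamma$ is bounded on sight, and the primitive of $v$ is never needed. We keep from \cite{CL10} the idea of adding $m_q$ to the Liapunov functional, together with the H\"older and Young estimates of the remaining terms. That $v$ is bounded in one dimension is classical (see, e.g., \cite{OY01}), and a supremum bound on $v$ is used in the virial inequality of \cite{Ci12}. What matters here is that the explicit value of $K$ serves both purposes and fits within the constants of Theorem~\ref{tha1}.

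The pointwise bound has a second consequence, which settles the question left open in \cite{Ci12} of finite time blow-up for arbitrary $\e$ and $M$. (The system studied there is \eqref{a1}-\eqref{a4} with $D=\gamma=1$, after subtracting from $v$ its mean value.)

\begin{thm}\label{tha2}
Assume \eqref{a5} and $a\in L^1(0,\infty)$, and let $R>0$. There is $\mu_0>0$, depending only on $\e$, $D$, $\gamma$, $M$, $a$, and $R$, such that $T_m<\infty$ for all initial data satisfying \eqref{a6}, $\|v_0\|_\infty\le R$, and $m_3(0)<\mu_0$.
\end{thm}

Here we insert the weight $e^{-\e v/D}$ in $m_q$, which makes $\partial_t v$ cancel exactly, so that no Liapunov functional is required. Weights depending on $v$ are a familiar tool for proving boundedness, see, e.g., \cite{Wi10}, but we are not aware of an earlier use of this cancellation to prove blow-up.

Section~\ref{wp} contains the local theory and the bound on $v$, and Theorem~\ref{tha1} is proved in Section~\ref{ftbu}. Section~\ref{am}, which is not needed for Theorem~\ref{tha1}, is devoted to Theorem~\ref{tha2}.

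%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Well-posedness and a pointwise bound}\label{wp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

As in \cite{CL10}, local solvability comes from Amann's theory.

\begin{prop}\label{prb1}
Assume \eqref{a5} and \eqref{a6}. Then \eqref{a1}-\eqref{a4} has a unique maximal classical solution in the class given in Theorem~\ref{tha1}. It belongs to $\mathcal{C}([0,T_m);W^{1,2}(0,1;\RR^2))$ and satisfies \eqref{a8}, and $u>0$ in $(0,T_m)\times [0,1]$.
\end{prop}

\noindent\textbf{Proof.} We use the following case of \cite[Section~4, Theorems~14.4 \&~14.6]{Am93}. If $\mathbf{a}$ and $f$ are of class $\mathcal{C}^2$ on $\RR^2$ and the matrix $\mathbf{a}(z)$ is triangular with positive diagonal entries, then the system $\partial_t z=\partial_x(\mathbf{a}(z)\partial_x z)+f(z)$ with no-flux boundary conditions and initial value in $W^{1,2}$ has a unique maximal classical solution, which is continuous in time with values in $W^{1,2}$. We take
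$$
z=\begin{pmatrix} u \\ v \end{pmatrix}\,, \quad \mathbf{a}(z)=\begin{pmatrix} a(u) & -u \\ 0 & D/\e \end{pmatrix}\,, \quad f(z)=\begin{pmatrix} 0 \\ (u-M-\gamma v)/\e \end{pmatrix}\,,
$$
after modifying $a$ on $(-\infty,0)$ to make it positive. The modification has no effect: the off-diagonal entry and the first component of $f$ vanish at $u=0$, so that $u\ge 0$ by \cite[Theorem~15.1]{Am93}. Integrating \eqref{a1} and \eqref{a2} in space gives \eqref{a8}. Since $M>0$, the strong maximum principle and Hopf's lemma, applied to \eqref{a1} as a linear equation for $u$, give $u>0$ for $t>0$. \qed

\begin{lem}\label{leb2}
Assume \eqref{a5} and \eqref{a6}. Then
$$
\min v_0 - \frac{M}{3D} \le v \le \max v_0 + \frac{M}{3D} \quad\mbox{ in }\quad [0,T_m)\times [0,1]\,.
$$
\end{lem}

\noindent\textbf{Proof.} Let $h$ solve $\e\,\partial_t h=D\,\partial_x^2 h-\gamma h$ with Neumann boundary conditions and $h(0)=v_0$. As $\min v_0\le 0\le\max v_0$, the maximum principle gives $\min v_0\le h\le\max v_0$. The function $v-h$ has mean value zero. Its cosine coefficients $w_n:=\int_0^1 (v-h)\cos(n\pi x)\, dx$, $n\ge 1$, vanish at $t=0$ and satisfy
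$$
\e\, w_n' + (\gamma+Dn^2\pi^2)\, w_n = \int_0^1 u\,\cos(n\pi x)\, dx \in [-M,M]\,.
$$
Hence $|w_n|\le M/(Dn^2\pi^2)$ and $|v-h|\le 2\sum_{n\ge1} |w_n|\le M/(3D)$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finite time blow-up}\label{ftbu}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $r\ge 0$, we put
$$
A(r):=-\int_r^\infty a(s)\, ds\le 0\,, \qquad b(r):=\int_1^r (r-s)\,\frac{a(s)}{s}\, ds\ge 0\,.
$$
Both functions are continuous on $[0,\infty)$, with $A'=a$ and $r\,b''(r)=a(r)$ for $r>0$. By \eqref{a7},
\begin{equation}
\label{c1}
r\,|A(r)|\le \frac{c_1}{p-1}\, r^{2-p} \quad\mbox{ and }\quad b(r)\le c_1\,(1+r)\,.
\end{equation}
Indeed, $b(r)\le\int_0^1 a\, ds\le c_1$ for $r\le 1$, and $b(r)\le c_1 r\int_1^\infty s^{-2}\, ds=c_1 r$ for $r\ge 1$.

\medskip

\noindent\textbf{Proof of Theorem~\ref{tha1}.} Proposition~\ref{prb1} gives the first assertion, and (ii) follows from (i) by the continuity of $\mathcal{P}_q$. To prove (i), write $F_0:=F(m_q(0),\|v_0\|_{H^1})$ and $P_0:=\mathcal{P}_q(m_q(0),\|v_0\|_{H^1},\e M)<0$. With $K=\max v_0+M/(3D)$, define
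$$
H := \int_0^1 \left( \frac{U^q}{q} + b(u) + (K-v)\, u + \frac{D}{2}\,|\partial_x v|^2 + \frac{\gamma}{2}\, v^2 \right) dx\,.
$$
This function is continuous on $[0,T_m)$. By Lemma~\ref{leb2} each of its terms is non-negative, so that $0\le m_q\le H$. Since $\min v_0\le 0$ and $\max v_0-\min v_0\le\|\partial_x v_0\|_1$, we have
\begin{equation}
\label{c2}
K\le K-\min v_0\le \|v_0\|_{H^1}+\frac{M}{3D}\,,
\end{equation}
and \eqref{c1} and \eqref{c2} show that $H(0)<F_0$.

Let $J:=\partial_x A(u)-u\,\partial_x v=u\,\partial_x(b'(u)-v)$ be the flux in \eqref{a1}. It vanishes at $x=0$ and $x=1$, and $\partial_t U=J$. For $t>0$, integration by parts, \eqref{a2}, and $\int_0^1\partial_t v\, dx=0$ give
$$
\frac{dH}{dt} = \int_0^1 \left( U^{q-1} J - \frac{J^2}{u} - \e\,|\partial_t v|^2 \right) dx\,,
$$
while
$$
\int_0^1 U^{q-1} J\, dx = M^{q-1} A(u(t,1)) + (q-1)\int_0^1 U^{q-2}\, u\,|A(u)|\, dx + \frac{1}{q}\int_0^1 U^q\,\partial_x^2 v\, dx\,.
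$$
We drop the non-positive terms $-J^2/u$ and $M^{q-1}A(u(t,1))$, and take $\partial_x^2 v$ from \eqref{a2}:
\begin{eqnarray*}
\frac{dH}{dt} & \le & (q-1)\int_0^1 U^{q-2}\, u\,|A(u)|\, dx + \frac{1}{qD}\int_0^1 U^q\,(M+\gamma v-u)\, dx \\
& & +\ \e\int_0^1 \left( \frac{U^q}{qD}-\partial_t v \right)\partial_t v\, dx\,.
\end{eqnarray*}
The condition $q\le 2/(2-p)$ means that $(q-2)/q+(2-p)\le 1$. Thus \eqref{c1} and H\"older's inequality on the unit interval yield
\begin{equation}
\label{c3}
\int_0^1 U^{q-2}\, u\,|A(u)|\, dx \le \frac{c_1}{p-1}\,(q\, m_q)^{(q-2)/q}\, M^{2-p}\,.
\end{equation}
In the second integral we use $v\le K$ and $\int_0^1 U^q u\, dx=M^{q+1}/(q+1)$. In the third, the integrand is at most $U^{2q}/(2qD)^2\le M^q U^q/(2qD)^2$. Altogether,
$$
\frac{D}{M}\,\frac{dH}{dt} \le \left( 1+\frac{\gamma K}{M}+\frac{\e M^{q-1}}{4qD} \right) m_q + \frac{c_1 (q-1) q^{(q-2)/q} D}{(p-1) M^{p-1}}\, m_q^{(q-2)/q} - \frac{M^q}{q(q+1)}\,.
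$$
As long as $H\le F_0$, we have $m_q\le F_0$, and by \eqref{c2} the right-hand side is at most $P_0<0$. So $H$, which starts below $F_0$, never reaches $F_0$, and
$$
0\le H(t)\le F_0-\frac{M\,|P_0|}{D}\, t\,, \qquad t\in [0,T_m)\,.
$$
Therefore $T_m\le D F_0/(M|P_0|)<\infty$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Arbitrary mass and relaxation time}\label{am}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section \eqref{a7} is replaced by $a\in L^1(0,\infty)$, so that $A$ is still defined and $|A|$ decreases to zero. Given $R\ge\|v_0\|_\infty$ and $q>2$, we set
$$
\lambda:=\frac{\e}{D}\,, \quad K_R:=R+\frac{M}{3D}\,, \quad \theta:=e^{\lambda K_R}\,, \quad \phi:=e^{-\lambda v}\,, \quad Y:=\frac{1}{q}\int_0^1 U^q\,\phi\, dx\,.
$$
By Lemma~\ref{leb2}, $|v|\le K_R$. Hence $1/\theta\le\phi\le\theta$ and $m_q/\theta\le Y\le\theta\, m_q$.

\begin{lem}\label{led1}
For $t\in (0,T_m)$,
\begin{eqnarray}
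\label{d1}
\frac{dY}{dt} & \le & \theta\int_0^1 U^{q-2}\left( (q-1)\, u\,|A(u)|+\frac{\lambda q}{4}\, A(0)^2 \right) dx \\
\nonumber
& & +\ \frac{\theta\,(M+\gamma K_R)}{D}\, m_q - \frac{M^{q+1}}{q(q+1)D\,\theta}\,.
\end{eqnarray}
\end{lem}

\noindent\textbf{Proof.} We use $\partial_t U=\partial_x A(u)-\partial_x U\,\partial_x v$ and integrate the drift term by parts to find
$$
\frac{dY}{dt} = \int_0^1 U^{q-1}\phi\,\partial_x A(u)\, dx + \frac{1}{q}\int_0^1 U^q\phi\left( \partial_x^2 v-\lambda\,\partial_t v-\lambda\,|\partial_x v|^2 \right) dx\,.
$$
By \eqref{a2}, $\partial_x^2 v-\lambda\,\partial_t v=(M+\gamma v-u)/D$, and the time derivative of $v$ has disappeared. Since $A\le 0$, another integration by parts bounds the first integral by
$$
\int_0^1 \phi\left( (q-1)\, U^{q-2}\, u\,|A(u)| + \lambda\, U^{q-1} A(u)\,\partial_x v \right) dx\,.
$$
The terms containing $\partial_x v$ are handled by
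$$
U^{q-1} A(u)\,\partial_x v-\frac{U^q}{q}\,|\partial_x v|^2\le \frac{q}{4}\, U^{q-2} A(0)^2\,.
$$
The bounds on $v$ and $\phi$ and the identity $\int_0^1 U^q u\, dx=M^{q+1}/(q+1)$ now give \eqref{d1}. \qed

\medskip

Suppose that the right-hand side of \eqref{d1} is at most $-\delta<0$ whenever $m_q\le\mu$, and that $\theta^2 m_q(0)<\mu$. Then $Y(0)<\mu/\theta$, and $dY/dt\le-\delta$ as long as $Y\le\mu/\theta$. Thus $Y$ never reaches $\mu/\theta$ and, as $Y\ge 0$,
\begin{equation}
\label{d2}
T_m\le Y(0)/\delta<\infty\,.
\end{equation}

\noindent\textbf{Proof of Theorem~\ref{tha2}.} Take $q=3$ and $\delta:=M^4/(36D\theta)$, so that the last term in \eqref{d1} is $-3\delta$. Fix $r>0$ with $\theta M^2|A(r)|\le\delta$. We have
$$
u\,|A(u)|\le r\,|A(0)|+u\,|A(r)|\,, \quad 2\int_0^1 U u\, dx=M^2\,, \quad \int_0^1 U\, dx\le (3m_3)^{1/3}\,.
$$
The right-hand side of \eqref{d1} is therefore at most $C\,(m_3^{1/3}+m_3)-2\delta$, where $C$ depends only on $\e$, $D$, $\gamma$, $M$, $a$, and $R$. Choose $\mu>0$ with $C\,(\mu^{1/3}+\mu)\le\delta$. Then \eqref{d2} holds as soon as $m_3(0)<\mu_0:=\mu/\theta^2$. \qed

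\begin{rem}
Lemma~\ref{led1} also proves the blow-up asserted in Theorem~\ref{tha1}~(ii) without the Liapunov functional. Take $R=\|v_0\|_{H^1}$ and $\mu=F(m_q(0),0)>m_q(0)$, and let $\e$ and $R$ tend to zero, so that $\lambda\to0$ and $\theta\to 1$. By \eqref{c3}, the right-hand side of \eqref{d1} is at most $(M/D)\,\mathcal{P}_q(m_q(0),0,0)+o(1)$ when $m_q\le\mu$, and \eqref{d2} applies. The Liapunov functional is thus used in this paper only to obtain the exact constants in (i).
\end{rem}

\end{document}
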